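\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Pri}{\mathsf{Pri}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\dRel}{\mathbb{R}\mathsf{el}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\co}{{\mathrm{co}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cs}[1]{\langle #1\rangle}
\newcommand{\then}{\mathbin{;}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}

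\title{Stone Duality for Relations by Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurz, Moshier and Jung proved that dual equivalences and adjunctions between concretely order-regular categories extend to (framed bi)categories of relations, provided they preserve exact squares. We give a short proof, based on transposing one inequality across the adjunction. It needs neither factorisation systems nor the universal property of relations, and it works in all concrete ordered categories with comma objects.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

This article gives a short proof of the main result of Kurz, Moshier and Jung \cite{KMJ}: a duality of ordered categories that preserves exact squares acts on relations as well as on maps. The result has one form for equivalences \cite[Thm.~7.6]{KMJ} and one for adjunctions \cite[Thm.~7.11]{KMJ}. Its principal instance is Priestley duality \cite[Thm.~5.9]{KMJ}. We prove all three, using no result of \cite{KMJ}.

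\paragraph{The Extension Problem.}
A span $(p,q)$ generates a relation $[p,q]$, and a cospan $(f,g)$ cuts out the relation $\cs{f,g}=\{(x,y)\mid fx\le gy\}$. A contravariant functor $F$ turns spans into cospans, so one would like to define
\[
\oF[p,q]=\cs{Fp,Fq}.
\]
The difficulty is that many spans generate the same relation. In \cite{KMJ} it is met by choosing a canonical span, the tabulation. A composite of tabulations need not be a tabulation, so one takes images, and then has to control what $F$ does to surjections. This is organised into two universal properties of categories of relations \cite[Thms.~6.9, 6.10]{KMJ}, whose hypotheses are then verified for the two functors of the duality.

\medskip\noindent\textbf{In a nutshell,} no choice of span is needed, because $F$ has an adjoint $G$. The inequalities
\[
Gs\circ f\circ p\ \le\ Gt\circ g\circ q
\qquad\text{and}\qquad
Fp\circ f^\sharp\circ s\ \le\ Fq\circ g^\sharp\circ t
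\]
are transposes of each other. The first depends on $(p,q)$ only through $[p,q]$, while the instances of the second determine $\cs{Fp,Fq}$. This one observation shows that $\oF$ is well defined on arbitrary spans, that it reverses inclusions, that it acts on the cells of the double category of relations, and that the unit of the adjunction is such a cell. What remains is a one-line computation of the dual of a composite and another of the double dual.

\medskip\noindent\textbf{Contributions.}
\begin{itemize}
\item Lemma~\ref{lem:transpose} and Proposition~\ref{prop:dual} construct dual relations from the adjunction alone. They take the place of the universal properties and of all arguments about images.
\item Theorems~\ref{thm:equivalence} and~\ref{thm:adjunction} are the extension theorems of \cite{KMJ} with fewer assumptions. Products, equalisers, the factorisation system and the condition on surjections are dropped.
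\item Remark~\ref{rmk:lax} shows that the same proof extends every dual adjunction, exact or not, to a colax/lax adjunction, as anticipated in the conclusion of \cite{KMJ}.
\end{itemize}

\paragraph{Related Work.}
The theorems and the formula for $\oF$ on tabulations are due to \cite{KMJ}. So are the use of exact squares to compute composites and double duals, and the separation argument for Priestley duality, which we give in full as Lemma~\ref{lem:priestley}. Independence of the span is discussed there under the extra assumption that cocomma squares are exact \cite[Rem.~4.12, Prop.~5.10]{KMJ}; see also \cite[Rem.~6.12]{KMJ}. A footnote to \cite[Sec.~6.1]{KMJ} suggests, without developing it, a theory that assumes only enough exact squares. The sequel \cite{KMJ2} quotes the extension theorems for Priestley duality from \cite{KMJ} and builds on them. For Stone spaces, see also Celani \cite{Celani} and Abbadini, Bezhanishvili and Carai \cite{ABC}.

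\emph{Relation lifting} via spans goes back to Barr \cite{Barr}, \emph{exact squares} to Guitart \cite{Guitart}, and their combination over posets to B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil \cite{BKPV}. In \emph{coalgebraic logic}, de Groot, Hansen and Kurz \cite{GHK} dualise spans along an unordered dual adjunction. In \emph{double category theory}, we use the language of Shulman \cite{Shulman}. Our Lemma~\ref{lem:transpose} can be read as the adjunction between spans and cospans of Grandis and Par\'e \cite{GP}, in the ordered form of \cite[Prop.~3.2]{KMJ}, composed with the given adjunction and phrased so that no colimits are needed. What we add is that the extension theorems can be based on it.

\section{Preliminaries on Ordered Categories and Relations}

We fix the setting and record three rules for computing with spans and cospans.

\subsection{Concrete Categories with Commas}

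A \textbf{$\Pos$-category} has partially ordered homsets and monotone composition. In $\ccal^\op$ the arrows are reversed, and in $\ccal^\co$ their order. Functors between $\Pos$-categories, including contravariant ones, are understood to preserve the order on homsets.

\begin{definition}
A \textbf{concrete category with commas} is a $\Pos$-category $\ccal$ with a functor $U:\ccal\to\Pos$ to the category of posets such that $U$ reflects the order on homsets, and $\ccal$ has comma objects preserved by $U$.
\end{definition}

We write $x\in X$ for $x\in UX$ and $fx$ for $(Uf)(x)$. Of the comma $X\xleftarrow{p}W\xrightarrow{q}Y$ of a cospan $X\xrightarrow{f}Z\xleftarrow{g}Y$ we only use that its \textbf{image} $\{(pw,qw)\mid w\in W\}$ is $\{(x,y)\mid fx\le gy\}$.

\begin{example}
A \textbf{concretely order-regular category} \cite[Def.~6.1]{KMJ} is a concrete category with commas that, in addition, has all finite weighted limits, preserved by $U$, and a factorisation system lifting the (surjection, embedding) factorisations of $\Pos$.
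\end{example}

\subsection{Weakening Relations}

Let $\ccal$ be a concrete category with commas. For a span $X\xleftarrow{p}W\xrightarrow{q}Y$ and a cospan $X\xrightarrow{f}Z\xleftarrow{g}Y$ put
\begin{align*}
[p,q]&=\{(x,y)\mid \exists w\in W\,.\ x\le pw\ \&\ qw\le y\},\\
\cs{f,g}&=\{(x,y)\mid fx\le gy\}.
\end{align*}
Both sets are \textbf{weakening-closed}: with $(x,y)$ they contain every $(x',y')$ such that $x'\le x$ and $y\le y'$. The square formed by the span and the cospan is \textbf{exact} if $[p,q]=\cs{f,g}$. In particular, comma squares are exact.

\begin{definition}
A \textbf{relation} $X\looparrowright Y$ in $\ccal$ is a set of the form $[p,q]$. Given relations $R:X\looparrowright Y$ and $R':X'\looparrowright Y'$, a \textbf{cell} $(h,k):R\to R'$ is a pair of arrows $h:X\to X'$ and $k:Y\to Y'$ such that $(x,y)\in R$ implies $(hx,ky)\in R'$.
\end{definition}

Every $\cs{f,g}$ is a relation, because comma squares are exact. We write $R\then S$ for the ordinary composite ``first $R$, then $S$''.

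\begin{lemma}\label{lem:rules}
Whenever the types match, the following hold.
\begin{enumerate}
\item[(a)] $(h,k):[p,q]\to\cs{f,g}$ is a cell if and only if $fhp\le gkq$.
\item[(b)] If $\cs{q,p'}=[u,v]$, then $[p,q]\then[p',q']=[pu,q'v]$.
\item[(c)] If $[g,f']=\cs{u,v}$, then $\cs{f,g}\then\cs{f',g'}=\cs{uf,vg'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying a cell to the pairs $(pw,qw)$ gives the inequality pointwise, and $U$ reflects it. Conversely, $x\le pw$ and $qw\le y$ give $fhx\le fhpw\le gkqw\le gky$.

(b) A pair $(x,z)$ lies in the composite iff $x\le pw$ and $q'w'\le z$ for some $(w,w')\in\cs{q,p'}=[u,v]$. By monotonicity of $p$ and $q'$, this holds iff $x\le put$ and $q'vt\le z$ for some $t$.

(c) A pair $(x,z)$ lies in the composite iff $(fx,g'z)\in[g,f']=\cs{u,v}$, that is, iff $ufx\le vg'z$.
\end{proof}

By (b), relations are closed under composition. Ordered by inclusion, they form a $\Pos$-category $\Rel(\ccal)$, whose identities are the orders $\Id=[1,1]=\cs{1,1}$. An arrow $f$ yields the relations
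\[
f_*=[1,f]=\cs{f,1}
\qquad\text{and}\qquad
f^*=[f,1]=\cs{1,f},
\]
which define functors $(-)_*:\ccal\to\Rel(\ccal)^\co$ and $(-)^*:\ccal^\op\to\Rel(\ccal)$. Directly from the definitions,
\[
[p,q]=p^*\then q_*,\qquad \cs{f,g}=f_*\then g^*,\qquad f_*\dashv f^*,
\]
where the last statement means $\Id\subseteq f_*\then f^*$ and $f^*\then f_*\subseteq\Id$.

\begin{remark}[Comparison of definitions]\label{rmk:same}
Every relation $[p,q]$ is the image of a span. Indeed, if $(a,b)$ is the comma of $(1,p)$ and $(c,d)$ is the comma of $(qb,1)$, then $(ac,d)$ has image $[p,q]$. In a concretely order-regular category, factorising the induced arrow into $X\times Y$ gives an embedding with this image, that is, a tabulation. Conversely, if the image of a span $(p,q)$ is weakening-closed, it equals $[p,q]$. In \cite[Sec.~6]{KMJ} relations are also ordered and composed through their underlying sets, so $\Rel(\ccal)$ is the category considered there.
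\end{remark}

\section{Dual Relations}

From now on, $\xcal$ and $\acal$ are concrete categories with commas, and $F:\xcal\to\acal$ and $G:\acal\to\xcal$ are contravariant functors forming a \textbf{dual adjunction}, with units $\eta_X:X\to GFX$ and $\varepsilon_A:A\to FGA$. The situation is symmetric, so whatever we prove for $F$ and $\eta$ also holds for $G$ and $\varepsilon$.

\subsection{Extending to Relations via Transposition}

The transpose of $f:X\to GA$ is $f^\sharp=Ff\circ\varepsilon_A:A\to FX$. Transposition is an order-isomorphism, since both it and its inverse $h\mapsto Gh\circ\eta_X$ are monotone. It satisfies
\begin{equation}\label{eq:natural}
(Gs\circ f\circ p)^\sharp=Fp\circ f^\sharp\circ s
\qquad\text{and}\qquad
\eta_X^\sharp=1_{FX}.
\end{equation}
The next lemma says that transposition applies to cells as well.

\begin{lemma}\label{lem:transpose}
Let $[p,q]:X\looparrowright Y$ in $\xcal$ and $[s,t]:A\looparrowright B$ in $\acal$. For all $f:X\to GA$ and $g:Y\to GB$,
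\[
(f,g):[p,q]\to\cs{Gs,Gt}\text{ is a cell}
\quad\Longleftrightarrow\quad
(f^\sharp,g^\sharp):[s,t]\to\cs{Fp,Fq}\text{ is a cell}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(a), the left side says $Gs\circ f\circ p\le Gt\circ g\circ q$ and the right side says $Fp\circ f^\sharp\circ s\le Fq\circ g^\sharp\circ t$. By \eqref{eq:natural}, the second inequality is the transpose of the first.
\end{proof}

\begin{proposition}\label{prop:dual}
The formulas
\begin{equation}\label{eq:dual}
\oF[p,q]=\cs{Fp,Fq}
\qquad\text{and}\qquad
\oG[s,t]=\cs{Gs,Gt}
\end{equation}
give well-defined, inclusion-reversing operations on relations. Moreover,
\begin{enumerate}
\item[(a)] if $(h,k):R\to R'$ is a cell, then so is $(Fh,Fk):\oF R'\to\oF R$;
\item[(b)] $(\eta_X,\eta_Y):R\to\oG\,\oF R$ is a cell for every $R:X\looparrowright Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(h,k):[p,q]\to[p',q']$ be a cell, and write $\cs{Fp',Fq'}=[s,t]$. We obtain in turn the cells
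\begin{align*}
(1,1)&:[s,t]\to\cs{Fp',Fq'},\\
(\eta,\eta)&:[p',q']\to\cs{Gs,Gt} &&\text{by Lemma~\ref{lem:transpose} and $\eta^\sharp=1$,}\\
(\eta h,\eta k)&:[p,q]\to\cs{Gs,Gt} &&\text{by composing with $(h,k)$,}\\
(Fh,Fk)&:[s,t]\to\cs{Fp,Fq} &&\text{by Lemma~\ref{lem:transpose} and \eqref{eq:natural}.}
\end{align*}
When $h$ and $k$ are identities, the last line says that $[p,q]\subseteq[p',q']$ implies $\cs{Fp',Fq'}\subseteq\cs{Fp,Fq}$. So $\oF$ is well defined and reverses inclusions, and likewise $\oG$. The last line is now (a), and the second line is (b).
\end{proof}

Evaluating \eqref{eq:dual} on the spans $(1,1)$, $(1,f)$ and $(f,1)$ gives
\begin{equation}\label{eq:maps}
\oF(\Id)=\Id,\qquad \oF(f_*)=(Ff)^*,\qquad \oF(f^*)=(Ff)_*.
\end{equation}

\subsection{Functoriality and Uniqueness}

As in \cite{KMJ}, we say that $F$ \textbf{preserves exact squares} if $[p,q]=\cs{f,g}$ implies $\cs{Fp,Fq}=[Ff,Fg]$. Every cospan belongs to an exact square, so by \eqref{eq:dual} this is equivalent to
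\begin{equation}\label{eq:exact}
\oF\cs{f,g}=[Ff,Fg]\qquad\text{for all cospans $(f,g)$.}
\end{equation}

\begin{proposition}\label{prop:functor}
$\oF$ is a functor $\Rel(\xcal)^\co\to\Rel(\acal)$ if and only if $F$ preserves exact squares.
\end{proposition}

\begin{proof}
Identities and order have been dealt with. Suppose that $F$ preserves exact squares. Given composable $[p,q]$ and $[p',q']$, write $\cs{q,p'}=[u,v]$. Then $[Fq,Fp']=\cs{Fu,Fv}$, so by Lemma~\ref{lem:rules}(b) and~(c),
\[
\oF\bigl([p,q]\then[p',q']\bigr)=\oF[pu,q'v]=\cs{Fu\circ Fp,\,Fv\circ Fq'}=\cs{Fp,Fq}\then\cs{Fp',Fq'}.
\]
Conversely, if $\oF$ preserves composition, then $\oF\cs{f,g}=\oF(f_*\then g^*)=(Ff)^*\then(Fg)_*=[Ff,Fg]$.
\end{proof}

\begin{remark}[Uniqueness]
Let $H:\Rel(\xcal)^\co\to\Rel(\acal)$ be a functor that agrees with $F$ on objects. It turns $f_*\dashv f^*$ into $H(f^*)\dashv H(f_*)$. As adjoints determine each other, $H(f_*)=(Ff)^*$ is equivalent to $H(f^*)=(Ff)_*$. If either holds for all $f$, then $H[p,q]=H(p^*\then q_*)=\cs{Fp,Fq}$. So $\oF$ is the only possible extension of $F$.
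\end{remark}

\section{Extending Dualities}

We prove the two extension theorems and then apply them to Priestley duality. By Remark~\ref{rmk:same}, they specialise to Theorems~7.6 and~7.11 of \cite{KMJ} when $\xcal$ and $\acal$ are concretely order-regular.

\subsection{Equivalences and Categories of Relations}

\begin{theorem}\label{thm:equivalence}
Let $F$ and $G$ be a dual equivalence between concrete categories with commas, both preserving exact squares. Then $\oF$ and $\oG$ form an equivalence of $\Pos$-categories, which restricts to $(F,G)$ along the vertical functors in
\[
\xymatrix@C=45pt@R=30pt{
\Rel(\xcal)^\co \ar@/^/[r]^{\oF} & \Rel(\acal) \ar@/^/[l]^{\oG}\\
\xcal \ar[u]^{(-)_*} \ar@/^/[r]^{F} & \acal^\op \ar[u]_{(-)^*} \ar@/^/[l]^{G}
}
\]
\end{theorem}

\begin{proof}
As with any equivalence, we may take the isomorphisms $\eta$ and $\varepsilon$ to be the units of an adjunction. Then $\oF$ and $\oG$ are functors by Proposition~\ref{prop:functor}, and they restrict to $F$ and $G$ by \eqref{eq:maps}. Let $R=[p,q]$ for a span $X\leftarrow W\to Y$. By \eqref{eq:dual} for $F$, \eqref{eq:exact} for $G$, and naturality of $\eta$,
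\[
\oG\,\oF R=\oG\cs{Fp,Fq}=[GFp,GFq]=[\eta_X\,p\,\eta_W^{-1},\ \eta_Y\,q\,\eta_W^{-1}].
\]
The components of $\eta$ are order-isomorphisms on elements, so
\begin{equation}\label{eq:double}
\oG\,\oF R=\{(\eta_Xx,\eta_Yy)\mid(x,y)\in R\}.
\end{equation}
Hence $R\then(\eta_Y)_*$ and $(\eta_X)_*\then\oG\,\oF R$ both equal $\{(x,\eta_Yy)\mid(x,y)\in R\}$. Thus the invertible relations $(\eta_X)_*$ form a natural isomorphism from the identity functor to $\oG\,\oF$. Symmetrically, the $(\varepsilon_A)_*$, whose inverses are the $(\varepsilon_A)^*$, form one from the identity functor to $\oF\,\oG$.
\end{proof}

\subsection{Adjunctions and Double Categories of Relations}

For an adjunction, \eqref{eq:double} weakens to the cell of Proposition~\ref{prop:dual}(b). The theorem is therefore stated in a structure that records cells.

\paragraph{Framed Bicategories.}
The objects, arrows, relations and cells of $\ccal$ form a strict double category $\dRel(\ccal)$. Cells compose vertically as pairs of arrows, and the horizontal composite of $(f,g):R\to S$ and $(g,h):R'\to S'$ is $(f,h):R\then R'\to S\then S'$. A double category is a \textbf{framed bicategory} if horizontal arrows have cartesian, or equivalently opcartesian, liftings along pairs of vertical arrows \cite[Sec.~4]{Shulman}. Here the two liftings of a relation $R$ along $(f,g)$ are $f_*\then R\then g^*$ and $f^*\then R\then g_*$.

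Reversing arrows and cells, but not relations, gives the framed bicategory $\dRel(\ccal)^\op$, in the notation of \cite{KMJ2}. This also reverses inclusions of relations, which \cite{KMJ} indicates by a superscript $\co$.

An \textbf{adjunction of framed bicategories} is an adjunction in the 2-category of framed bicategories, strong double functors and double transformations \cite[Secs.~6, 8]{Shulman}. In our case a cell is determined by its boundary, so an equation between cells holds as soon as it holds on boundaries. Consequently:
\begin{itemize}
\item a strict (hence strong) double functor is a functor on arrows together with an action on relations that preserves identities, composition and the existence of cells;
\item a double transformation $H\to K$ is a natural transformation $\alpha$ on arrows such that $(\alpha_X,\alpha_Y):HR\to KR$ is a cell for every $R:X\looparrowright Y$.
\end{itemize}

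\begin{theorem}\label{thm:adjunction}
Let $F$ and $G$ be a dual adjunction between concrete categories with commas, both preserving exact squares. Then
\[
\xymatrix@C=55pt{
\dRel(\xcal) \ar@/^/[r]^{(F,\oF)} & \dRel(\acal)^\op \ar@/^/[l]^{(G,\oG)}
}
\]
is an adjunction of framed bicategories, with unit $\eta$ and counit $\varepsilon$. It is an equivalence if $(F,G)$ is one.
\end{theorem}

\begin{proof}
Both pairs are strict double functors by Propositions~\ref{prop:dual}(a) and~\ref{prop:functor}. By Proposition~\ref{prop:dual}(b), $\eta$ and $\varepsilon$ are double transformations. The triangle identities hold because they hold on arrows. If $(F,G)$ is an equivalence, then $\eta$ is invertible and $(\eta_X^{-1},\eta_Y^{-1}):\oG\,\oF R\to R$ is a cell by \eqref{eq:double}. So $\eta$ is invertible as a double transformation, and likewise $\varepsilon$.
\end{proof}

\begin{remark}[Surjections]
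The further hypothesis of \cite{KMJ}, that $F$ and $G$ send surjections to embeddings, holds in every dual adjunction. If $e$ is surjective, then $[e,e]=\Id$. Hence $\cs{Fe,Fe}=\oF(\Id)=\Id$, which says that $Fe$ reflects the order.
\end{remark}

\begin{remark}[Without exactness]\label{rmk:lax}
Proposition~\ref{prop:dual} does not assume that exact squares are preserved. In the proof of Proposition~\ref{prop:functor} we always have $qu\le p'v$, and so $[Fq,Fp']\subseteq\cs{Fu,Fv}$ by Lemma~\ref{lem:rules}(a). The same computation then gives $\oF R\then\oF R'\subseteq\oF(R\then R')$, and similarly for $\oG$. Thus, for an arbitrary dual adjunction, the diagram of Theorem~\ref{thm:adjunction} is a colax/lax adjunction in the sense of \cite{GP}.
\end{remark}

\subsection{Priestley Spaces and Distributive Lattices}

Let $\DL$ be the category of bounded distributive lattices, and $\Pri$ the category of Priestley spaces and continuous monotone maps. A Priestley space is a compact space with a partial order in which $x\not\le y$ implies that some clopen upset contains $x$ but not $y$. We use two classical results, see \cite{Priestley,DP}.
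\begin{itemize}
\item \emph{Priestley duality.} The functors $\Pri(-,\Two)$ and $\DL(-,\Two)$, with the pointwise structure induced by the chain $\Two=\{0<1\}$, form a dual equivalence between $\Pri$ and $\DL$.
\item \emph{The prime filter theorem.} If a filter and an ideal of a bounded distributive lattice are disjoint, then some homomorphism to $\Two$ is $1$ on the filter and $0$ on the ideal.
\end{itemize}
Order arrows pointwise. Both functors preserve this order, since arrows into $\Two$ are monotone. Both categories are concrete with commas, the comma of $(f,g)$ being the closed subspace, respectively the bounded sublattice, $\cs{f,g}$ of $X\times Y$.

By Remark~\ref{rmk:same}, relations are the weakening-closed images of arrows into $X\times Y$. These are the weakening-closed subsets that are topologically closed, respectively bounded sublattices. On either side, \eqref{eq:dual} and Lemma~\ref{lem:rules}(a) give the dual of $R=[p,q]$ as
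\begin{equation}\label{eq:hoare}
\overline\Two(R)=\{(a,b)\mid ap\le bq\}=\{(a,b)\mid R\subseteq\cs{a,b}\},
\end{equation}
where $a:X\to\Two$ and $b:Y\to\Two$. If $a$ and $b$ are read as subsets, the condition is $R[a]\subseteq b$.

\begin{lemma}\label{lem:priestley}
$\Pri(-,\Two)$ and $\DL(-,\Two)$ preserve exact squares.
\end{lemma}

\begin{proof}
Let $X\xrightarrow{f}Z\xleftarrow{g}Y$ be a cospan in either category. By \eqref{eq:exact} and \eqref{eq:hoare}, the claim is that $\cs{f,g}\subseteq\cs{a,b}$ if and only if there is $c:Z\to\Two$ with $a\le cf$ and $cg\le b$.

If $c$ exists, then $fx\le gy$ gives $ax\le cfx\le cgy\le by$. Conversely, put $K=f[a^{-1}(1)]$ and $L=g[b^{-1}(0)]$. The inclusion says that $k\not\le l$ for all $k\in K$ and $l\in L$, and we need an arrow $c$ that is $1$ on $K$ and $0$ on $L$.

In $\DL$, the filter ${\uparrow}K$ and the ideal ${\downarrow}L$ are disjoint, so the prime filter theorem provides $c$.

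In $\Pri$, the sets $K$ and $L$ are compact. Choose clopen upsets $C_{kl}$ containing $k$ but not $l$. For each $k$, some finite intersection $C_k$ of the $C_{kl}$ misses $L$. Some finite union of the $C_k$ contains $K$, and we let $c$ be its characteristic function.
\end{proof}

\begin{theorem}
The assignment $R\mapsto\{(a,b)\mid R[a]\subseteq b\}$, used in both directions, extends Priestley duality to equivalences $\Rel(\Pri)^\co\simeq\Rel(\DL)$ and $\dRel(\Pri)\simeq\dRel(\DL)^\op$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:priestley}, Theorems~\ref{thm:equivalence} and~\ref{thm:adjunction} apply. The formula is \eqref{eq:hoare}.
\end{proof}

\begin{example}[Posets]
The proof of Lemma~\ref{lem:priestley} also works in $\Pos$, with $c$ the characteristic function of ${\uparrow}K$. So the dual adjunction of $\Pos(-,\Two)$ with itself extends to $\dRel(\Pos)$, as in \cite[Cor.~7.13]{KMJ}.
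\end{example}

\section{Conclusion}

The two hypotheses of the extension theorems do separate jobs. The adjunction defines the dual of a relation and supplies all the cells. Preservation of exact squares makes dualisation respect composition and, for an equivalence, makes it invertible. By Proposition~\ref{prop:functor} the second hypothesis cannot be weakened, and it is the only one that takes work in the examples above.

Regularity was used only to recognise our relations as subobjects of products. On the other hand, our argument depends on having an adjoint. It does not replace the universal property of \cite[Thm.~6.9]{KMJ} when the aim is to extend a functor that has none.

\begin{thebibliography}{99}

\bibitem{ABC} M.~Abbadini, G.~Bezhanishvili and L.~Carai. A generalization of de Vries duality to closed relations between compact Hausdorff spaces. \emph{Topology Appl.} 337 (2023), 108641.

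\bibitem{Barr} M.~Barr. Relational algebras. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math.\ 137, Springer, 1970, 39--55.

\bibitem{BKPV} M.~B\'{\i}lkov\'a, A.~Kurz, D.~Petri\c{s}an and J.~Velebil. Relation liftings on preorders and posets. CALCO 2011. Extended version: arXiv:1210.1433.

\bibitem{Celani} S.~A.~Celani. Quasi-semi-homomorphisms and generalized proximity relations between Boolean algebras. \emph{Miskolc Math.\ Notes} 19 (2018), 171--189.

\bibitem{DP} B.~A.~Davey and H.~A.~Priestley. \emph{Introduction to Lattices and Order}. Second edition, Cambridge University Press, 2002.

\bibitem{GP} M.~Grandis and R.~Par\'e. Adjoint for double categories. \emph{Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.} 45 (2004), 193--240.

\bibitem{GHK} J.~de Groot, H.~H.~Hansen and A.~Kurz. Logic-induced bisimulations. Advances in Modal Logic, 2020. Extended version: arXiv:2008.09238.

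\bibitem{Guitart} R.~Guitart. Relations et carr\'es exacts. \emph{Ann.\ Sci.\ Math.\ Qu\'ebec} 4 (1980), 103--125.

\bibitem{KMJ} A.~Kurz, A.~Moshier and A.~Jung. Stone duality for relations. arXiv:1912.08418. Numbering refers to the version dated December 8, 2020.

\bibitem{KMJ2} A.~Kurz, M.~A.~Moshier and A.~Jung. From zero-dimensional to continuous dualities: a double-categorical account. arXiv:2610.07695, 2026.

\bibitem{Priestley} H.~A.~Priestley. Representation of distributive lattices by means of ordered Stone spaces. \emph{Bull.\ London Math.\ Soc.} 2 (1970), 186--190.

\bibitem{Shulman} M.~Shulman. Framed bicategories and monoidal fibrations. \emph{Theory Appl.\ Categ.} 20 (2008), 650--738.

\end{thebibliography}

\end{document}
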